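# A short proof of the Ben Abdelghani–Heusener deformation theorem for knot groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** Suppose that the $(t-\alpha)$-torsion of the Alexander module of a knot is cyclic of dimension $n-1$. Ben Abdelghani and Heusener proved that the associated reducible metabelian representation into $\mathrm{SL}_n(\mathbb C)$ is a smooth point of the representation variety and deforms to irreducible non-metabelian representations. We give a short proof by two dimension counts. A braid presentation bounds the local dimension from below, and restriction to the commutator subgroup bounds the tangent space from above. The two bounds agree.

## 1. Introduction

Let $K\subset S^3$ be a knot with group $\Gamma$ and meridian $\mu$, so that $\Gamma=\Gamma'\rtimes\langle\mu\rangle$. Put $\Lambda=\mathbb C[t^{\pm1}]$. The Alexander module is $A=(\Gamma'/\Gamma'')\otimes\mathbb C$, with $t$ acting by $g\mapsto\mu g\mu^{-1}$. Its $(t-\alpha)$-torsion $\tau_\alpha$ is the generalized $\alpha$-eigenspace of $t$. Let $R=\operatorname{Hom}(\Gamma,\mathrm{SL}_n(\mathbb C))$.

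**Theorem** (Ben Abdelghani–Heusener [1, Theorem 1.1]). *Let $n\ge2$, suppose that $\tau_\alpha\cong\Lambda/(t-\alpha)^{n-1}$, and let $\lambda^n=\alpha$. Then formula (1) below defines a reducible metabelian representation $\varrho_\lambda\in R$ with the following properties.*

1. *It is a smooth point of $R$. It lies on a unique irreducible component, and this component has dimension $n^2+n-2$.*
2. *This component contains a holomorphic curve $\rho_s$ with $\rho_0=\varrho_\lambda$ such that $\rho_s$ is irreducible and non-metabelian for all small $s\neq0$.*

### Previous work

For $n=2$ the representations are those of Burde and de Rham, and the theorem is due to Ben Abdelghani [2] and Heusener–Porti–Suárez [3]. The case $n=3$ is due to Ben Abdelghani–Heusener–Jebali [4]. The only proof I know for general $n$ is that of [1]. It has three parts.

* It computes $H^*(\Gamma;\mathfrak{sl}_n)$, using a filtration by columns, Bockstein maps, and the non-vanishing of certain sums of cup products in $H^2$.
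* It applies a smoothness criterion of Heusener–Medjerab [5]. That criterion rests on twisted Poincaré duality, Richardson's theorem on commuting varieties, obstruction theory, and Artin approximation.
* It proves irreducibility with Burnside's theorem and the $(n-1)$-st derivative of a determinant.

The deformation theorems for other reducible representations in [6] and [7] use the same smoothness criterion.

### What is new

The contribution of this note is the proof, which uses none of the tools just listed.

* Lemma 1 replaces the smoothness criterion. It counts the equations for the fixed points of a braid.
* Lemma 2 replaces the cohomology computation by linear algebra with $2\times2$ block matrices.
* The equality of the two bounds supplies a tangent vector along which irreducibility can be checked to first order.

No result of [1]–[7] is assumed.

Several ideas are borrowed. Viewing representations as fixed points of a braid, and using that the product map is a submersion, is familiar from the Casson–Lin invariant [8, 9]. Lemma 1 is a variant of Thurston's dimension bound, which Falbel and Guilloux [10] extended to higher rank. Their version assumes that the component contains an irreducible representation, so it cannot be applied here. The construction of $\varrho_\lambda$, the rank-one projector in §5, and the final trace test come from [1, 4]. The trace test uses a fact of Boden and Friedl [11], which we reprove.

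### Classical facts used

**(F1) The Alexander module** [12, Chapter 6]. The space $A$ is finite-dimensional. The eigenvalues of $t$ on $A$ are the nonzero roots of the Alexander polynomial $\Delta\in\mathbb Z[t]$, and $\Delta(1)=\pm1$. The Jordan blocks of $t$ for the eigenvalues $a$ and $a^{-1}$ have the same sizes.

(The last statement follows from Seifert's presentation matrix $tS-S^{T}$ of $A$. This matrix has the same Smith form as its transpose $-t(t^{-1}S-S^T)$.)

**(F2) Braids** (Alexander, Artin; [13, Theorems 2.1 and 2.2]). There are meridians $x_1=\mu,x_2,\dots,x_k$, all conjugate, which generate $\Gamma$ and have the following property. For any group $G$, evaluation at the $x_i$ identifies $\operatorname{Hom}(\Gamma,G)$ with the fixed point set of a map $\beta\colon G^k\to G^k$. This map is a composition of moves
$$(\dots,X_i,X_{i+1},\dots)\mapsto(\dots,X_iX_{i+1}X_i^{-1},X_i,\dots)$$
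and their inverses.

**(F3) Dimension.** If a complex algebraic set is cut out near a point by $q$ holomorphic equations in a manifold of dimension $r$, its local dimension there is at least $r-q$. The local dimension is at most the dimension of the Zariski tangent space. If they are equal, the point is smooth: it lies on a unique component, and the set is a complex manifold near it.

**(F4) Tangent vectors** (Weil; see [14, Chapter 2]). The map $\dot\rho\mapsto d=\dot\rho\rho^{-1}$ embeds the Zariski tangent space $T_\rho R$ in the space of *cocycles*. These are the maps $d\colon\Gamma\to\mathfrak{sl}_n$ satisfying
$$d(\gamma\delta)=d(\gamma)+\rho(\gamma)\,d(\delta)\,\rho(\gamma)^{-1}.$$

## 2. The representation

Put $m=n-1$. By (F1), $\alpha\ne1$ and $\tau_{\alpha^{-1}}\cong\Lambda/(t-\alpha^{-1})^m$. We shall use repeatedly that $\Lambda$-linear maps respect the generalized eigenspaces of $t$.

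Write matrices in blocks of sizes $1$ and $m$, and set
$$
\mathfrak g=\mathfrak{sl}_n\ \supset\ 
\mathfrak p=\mathfrak g\cap\left\{\begin{pmatrix}*&*\\0&*\end{pmatrix}\right\}\ \supset\ 
\mathfrak n=\left\{\begin{pmatrix}0&*\\0&0\end{pmatrix}\right\},
\qquad
M=\lambda^{-1}\begin{pmatrix}\alpha&0\\0&J\end{pmatrix}.
$$
Here $J$ is the upper triangular unipotent Jordan block of size $m$. The matrix $M$ has determinant $1$, and its minimal polynomial has degree $n$.

Let $t$ act on $\mathfrak g$ by conjugation by $M$. It acts on the rows $x\in\mathfrak n$ by $x\mapsto\alpha xJ^{-1}$, and on the columns $y\in\mathfrak g/\mathfrak p$ by $y\mapsto\alpha^{-1}Jy$. On the diagonal blocks it acts by conjugation by $\operatorname{diag}(1,J)$. Hence
$$\mathfrak n\cong\tau_\alpha,\qquad \mathfrak g/\mathfrak p\cong\tau_{\alpha^{-1}},\qquad t\text{ is unipotent on }\mathfrak p/\mathfrak n .$$

Choose any $\Lambda$-linear surjection $u\colon A\to\mathfrak n$. Its kernel $B$ is the sum of the $\tau_a$ with $a\neq\alpha$. For $g\in\Gamma'$, write $u(g)$ for the value of $u$ on the class of $g$. Define $\varrho=\varrho_\lambda$ by
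$$\varrho(g\mu^j)=(I+u(g))\,M^j\qquad(g\in\Gamma',\ j\in\mathbb Z).\tag{1}$$
This is a homomorphism because $\mathfrak n^2=0$ and $u(\mu g\mu^{-1})=Mu(g)M^{-1}$. It is reducible, and it is metabelian because $I+\mathfrak n$ is abelian.

Up to conjugation, these are exactly the representations of [1]. Indeed, after making the image of $\mu$ block diagonal, the representations there have the form (1) with $u$ a $\Lambda$-linear map whose first coordinate is nonzero. That condition is equivalent to surjectivity of $u$.

We need two centralizers:
$$\begin{aligned}&\text{a matrix commuting with }\mathfrak n\text{ lies in }\mathbb CI+\mathfrak n;\\ &\text{a matrix commuting with }\varrho(\Gamma)\text{ is scalar.}\end{aligned}\tag{2}$$
If $\left(\begin{smallmatrix}a&b\\c&D\end{smallmatrix}\right)$ commutes with $\mathfrak n$, then $xc=0$ and $xD=ax$ for all rows $x$, so $c=0$ and $D=aI$. The second statement follows because $u(\Gamma')$ spans $\mathfrak n$ and $t$ fixes no nonzero element of $\mathfrak n$.

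## 3. The lower bound

**Lemma 1.** *Let $\rho\in R$. Suppose that only scalars commute with $\rho(\Gamma)$, and that the minimal polynomial of $\rho(\mu)$ has degree $n$. Then $\dim_\rho R\ge n^2+n-2$.*

*Proof.* Apply (F2) with $G=\mathrm{GL}_n(\mathbb C)$. Each braid move, and hence $\beta$, preserves the map
$$\Phi\colon G^k\to G\times\mathbb C^{n-1},\qquad
\Phi(X)=\Big(X_1\cdots X_k,\ \Big(\tfrac1j\sum_{i=1}^k\operatorname{tr}X_i^{\,j}\Big)_{1\le j\le n-1}\Big).$$

We claim that $\Phi$ is a submersion at $X=(\rho(x_1),\dots,\rho(x_k))$. Identify the tangent spaces of $G$ with $\mathfrak{gl}_n$ by right translation, so that $\dot X_i=\xi_iX_i$. Put $Q_i=X_1\cdots X_{i-1}$, with $Q_1=I$. The differential of $\Phi$ is
$$(\xi_i)\mapsto\Big(\sum_iQ_i\xi_iQ_i^{-1},\ \Big(\sum_i\operatorname{tr}(X_i^{\,j}\xi_i)\Big)_j\Big).$$
Suppose that a linear form $(\eta,y)\mapsto\operatorname{tr}(C\eta)-\sum_j c_jy_j$ vanishes on its image. With $p(z)=\sum_{j=1}^{n-1}c_jz^j$, this says that
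$$Q_i^{-1}CQ_i=p(X_i)\qquad(1\le i\le k).$$
If $C$ commutes with $X_1,\dots,X_{i-1}$, this equation reads $C=p(X_i)$, so $C$ also commutes with $X_i$. By induction $C$ commutes with every $X_i$, and so $C=cI$. The polynomial $p-c$ then has degree less than $n$ and annihilates $X_1=\rho(\mu)$. Hence $c$ and all the $c_j$ vanish, which proves the claim.

We can therefore complete $\Phi$ to a holomorphic chart $(\Phi,\Psi)$ near $X$, where $\Psi$ has $kn^2-(n^2+n-1)$ components. We have $\beta(X)=X$ and $\Phi\circ\beta=\Phi$. So a point $Y$ near $X$ is fixed by $\beta$ if and only if $\Psi(\beta(Y))=\Psi(Y)$.

Since the $x_i$ are conjugate, the single further equation $\det Y_1=1$ cuts out $R$. In total there are $kn^2-(n^2+n-2)$ equations in a manifold of dimension $kn^2$, and (F3) applies. ∎

## 4. The upper bound

Let $Z$ be the space of cocycles at $\varrho$. Let $d\in Z$ and $g\in\Gamma'$, and write $g^*=\mu g\mu^{-1}$. Applying $d$ to $g^*\mu=\mu g$ gives
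$$d(g^*)-t\,d(g)=d(\mu)-\varrho(g^*)\,d(\mu)\,\varrho(g^*)^{-1}.\tag{3}$$

Conjugation by $\varrho(\Gamma')\subset I+\mathfrak n$ is trivial on each of $\mathfrak g/\mathfrak p$, $\mathfrak p/\mathfrak n$ and $\mathfrak n$. In particular, modulo $\mathfrak p$ the restriction $d|_{\Gamma'}$ is a homomorphism and the right side of (3) vanishes. So $d|_{\Gamma'}$ induces a $\Lambda$-linear map $\bar d\colon A\to\mathfrak g/\mathfrak p$. Define
$$\pi\colon Z\to\mathfrak g/\mathfrak p\ \oplus\ \operatorname{Hom}_\Lambda(A,\mathfrak g/\mathfrak p),\qquad \pi(d)=\big(d(\mu)\bmod\mathfrak p,\ \bar d\,\big).$$
Since $\mathfrak g/\mathfrak p\cong\tau_{\alpha^{-1}}\cong\Lambda/(t-\alpha^{-1})^m$, the second summand has dimension $m$ and contains a surjection. The target of $\pi$ thus has dimension $2m$.

**Lemma 2.** $\dim\ker\pi\le m^2+m$.

*Proof.* Let $d\in\ker\pi$, so that $d(\mu)\in\mathfrak p$ and $d(\Gamma')\subset\mathfrak p$. The argument just given, now applied modulo $\mathfrak n$, shows that $d|_{\Gamma'}$ induces a $\Lambda$-linear map $A\to\mathfrak p/\mathfrak n$. This map is zero, because $t$ is unipotent on $\mathfrak p/\mathfrak n$ and has no eigenvalue $1$ on $A$.

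Hence $d|_{\Gamma'}$ is a homomorphism into $\mathfrak n$, and it induces a $\mathbb C$-linear map $f\colon A\to\mathfrak n$. For $Y\in\mathfrak p$ and $N\in\mathfrak n$ we have $Y-(I+N)Y(I-N)=[Y,N]$. So (3), extended linearly, becomes
$$f(ta)-t\,f(a)=[\,d(\mu),\,u(ta)\,]\qquad(a\in A).\tag{4}$$

By (4), $f$ is $\Lambda$-linear on $B=\ker u$. Since $t$ has no eigenvalue $\alpha$ on $B$, it follows that $f(B)=0$. Thus $d\mapsto f$ is a linear map from $\ker\pi$ to $\operatorname{Hom}_{\mathbb C}(A/B,\mathfrak n)$, a space of dimension $m^2$.

If $f=0$, then $d$ vanishes on $\Gamma'$ and is determined by $d(\mu)$. By (4), the traceless matrix $d(\mu)$ commutes with $\mathfrak n$, so it lies in $\mathfrak n$ by (2). Hence the kernel of $d\mapsto f$ has dimension at most $m$. ∎

## 5. Proof of the theorem

### Smoothness

Lemma 1 applies to $\varrho$, by (2) and because $\varrho(\mu)=M$. Together with (F3), (F4) and Lemma 2, it gives
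$$n^2+n-2\ \le\ \dim_\varrho R\ \le\ \dim T_\varrho R\ \le\ \dim Z\ \le\ (m^2+m)+2m\ =\ n^2+n-2 .$$
Equality holds throughout, which proves part 1. It also shows that $T_\varrho R=Z$ and that $\pi$ is surjective.

### Irreducibility

Since $\pi$ is surjective, we can choose $d\in Z$ such that $\bar d\colon A\to\mathfrak g/\mathfrak p$ is surjective. By smoothness, the component through $\varrho$ contains a holomorphic curve $\rho_s$ with
$$\rho_s(\gamma)=\big(I+s\,d(\gamma)+O(s^2)\big)\varrho(\gamma)\qquad\text{for each }\gamma\in\Gamma .$$

Let $e$ be the first standard basis vector. The eigenvalue $\lambda^{-1}\alpha$ of $M$ is simple. For small $s$, let $P_s$ be the spectral projector of $\rho_s(\mu)$ for the nearby simple eigenvalue. It has rank one, is a polynomial in $\rho_s(\mu)$, and depends holomorphically on $s$, with $P_0=ee^T$. Its image is spanned by
$$e_s=P_se=e+se'+O(s^2).$$

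For all small $s\neq0$, the following two statements hold.

**(a)** *The rows $e^TP_s\,\rho_s(g)$, for $g\in\Gamma'$, span the space of all rows.*

At $s=0$ these rows are $e^T+e^Tu(g)$. They span because $u(1)=0$ and $u(\Gamma')$ spans $\mathfrak n$. A basis chosen among them remains a basis for small $s$.

**(b)** *The vectors $\rho_s(g)e_s$, for $g\in\Gamma'$, span $\mathbb C^n$.*

Since $\bar d$ is surjective, there are $g_1,\dots,g_m\in\Gamma'$ such that $e,d(g_1)e,\dots,d(g_m)e$ is a basis of $\mathbb C^n$. As $s\to0$,
$$w_i(s):=\frac{\rho_s(g_i)e_s-e_s}{s}\ \longrightarrow\ d(g_i)e+u(g_i)e',$$
and $u(g_i)e'\in\mathbb Ce$. So $e_s,w_1(s),\dots,w_m(s)$ is a basis for small $s\ne0$, and it lies in the span in question.

Fix such an $s$, and let $U$ be a $\rho_s$-invariant subspace containing a vector $v\ne0$. By (a), $P_s\rho_s(g)v\neq0$ for some $g$. This vector lies in $U$ and is a multiple of $e_s$, so $e_s\in U$. By (b), $U=\mathbb C^n$. Thus $\rho_s$ is irreducible.

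### The deformations are not metabelian

Every irreducible metabelian $\rho\in R$ has $\operatorname{tr}\rho(\mu)=0$. To see this, note that the commuting matrices $\rho(\Gamma')$ have a common eigenvector, and that $\rho(\mu)$ permutes their nonzero joint eigenspaces. By irreducibility, $\mathbb C^n$ is the direct sum of these spaces. If $\rho(\mu)$ preserved one of them, an eigenvector of $\rho(\mu)$ in it would span an invariant line, which is impossible for $n\geq2$. So all diagonal blocks of $\rho(\mu)$ in this decomposition vanish, and its trace is zero.

On the other hand, $\Delta(1-n)\equiv\Delta(1)=\pm1\pmod n$. So $1-n$ is not a root of $\Delta$, and
$$\operatorname{tr}\varrho(\mu)=\lambda^{-1}(\alpha+n-1)\neq0 .$$
Hence $\operatorname{tr}\rho_s(\mu)\ne0$ for small $s$, and the irreducible representations $\rho_s$ are not metabelian. This proves part 2. ∎
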